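# The large connectivity expansion of the spin glass for ∞ RSB: all orders and the zero-temperature limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising spin glass on a random graph with Poissonian connectivity of mean $z$. Boschi and Parisi gave numerical evidence that, with infinitely many replica symmetry breakings, the $1/z$ correction to the free energy stays finite at zero temperature. We prove this and express the limit through absolutely convergent integrals. We also go beyond the first order: at every positive temperature in the glassy phase, the free energy has an asymptotic expansion to all orders in $1/z$. The cancellation of divergences turns out to be special to the first order. For $k\ge2$ the $k$-th coefficient is unbounded as the temperature goes to zero, except possibly for one value of a moment of the couplings.

## 1 Introduction

The free energy of the Sherrington–Kirkpatrick (SK) model [1] is given by the Parisi formula [2], which involves only the overlap of two replicas. In the Viana–Bray model [3] each spin has on average $z$ neighbours, and the overlaps of any number of replicas enter. Mézard and Parisi [4] proposed a variational solution. It was shown to be a bound in [5], and recently to be exact [6, 7]. The optimal order parameter is not known explicitly, so it is natural to expand around $z=\infty$, where the SK model is recovered [8].

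The coefficient $f_1(\beta)$ of $1/z$ was computed with one replica symmetry breaking (RSB) by De Dominicis and Goldschmidt [9], and with two by Parisi and Tria [10]. Both results diverge when $\beta=1/T\to\infty$. For ∞ RSB, Boschi and Parisi [11] showed that the terms of order $\beta^3$ and $\beta^2$ cancel. They examined the terms of order $\beta$ numerically and extrapolated $f_1(\infty)=0.13\pm0.01$. Large connectivity expansions have since been developed in [12] and applied, for instance, to the de Almeida–Thouless line. We know of no proof in the literature that $f_1(\infty)$ is finite, or that the formal series $\sum_kf_k(\beta)z^{-k}$ of [11] exists in the glassy phase.

Here we construct the whole series and prove that it is asymptotic to the true free energy. We then take up the question, raised in [11], of whether each $f_k(\beta)$ has a finite limit. It does for $k=1$, and in general it does not for $k\ge2$. We rely on two recent results, both stated below: the Mézard–Parisi formula [6] and Lopatto's description of the SK solution [13].

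Section 2 states the results and constructs the expansion. Section 3 studies the coefficients at large $\beta$, and Section 4 takes the limit $T\to0$ of $f_1$. Two lemmas on the Parisi equation are proved in the appendices.

## 2 The large $z$ expansion to all orders

### 2.1 The model and the results

We place $N$ spins $\sigma_i=\pm1$ on an Erdős–Rényi graph with edge probability $z/N$, and set
$$H=-\frac1{\sqrt z}\sum_{(ik)}J_{ik}\sigma_i\sigma_k,\qquad f(z,\beta)=-\lim_{N\to\infty}\frac1{\beta N}E\ln\sum_\sigma e^{-\beta H}.$$
The couplings are independent copies of a symmetric variable $J$ with variance one and all exponential moments finite. We write $\nu_n=EJ^n$. The model of [11] is $J=\pm1$. The SK ground state energy is $-e_0$, with $e_0\simeq0.763$.

**Theorem.**

**(A)** *For every $\beta>1$ and every $K\ge1$,*
$$f(z,\beta)=f_{SK}(\beta)+\sum_{k=1}^Kf_k(\beta)z^{-k}+O(z^{-K-1}).\tag{1}$$
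*The coefficients have the form*
$$f_k(\beta)=(-1)^{k+1}b_k(\beta)\,\nu_{2k+2}+R_k(\beta;\nu_4,\dots,\nu_{2k}).\tag{2}$$
*Here $b_k$ does not depend on the law of $J$, $R_k$ is a polynomial in the moments, $R_1=0$, and $R_2$ is proportional to $\nu_4^2$.*

**(B)** *The limit $f_1(\infty)=\lim_{\beta\to\infty}f_1(\beta)$ exists and is finite. It is given by Eqs. (17) and (18) evaluated on the zero-temperature Parisi solution, and $f_1(\infty)\ge\frac{2\pi^2}{81}e_0^3\,\nu_4$.*

**(C)** *There are constants $c_k>0$ such that $b_k(\beta)\ge c_k\beta^{2k-3}$ for all $\beta>1$. Hence, given $k\ge2$ and $\nu_4,\dots,\nu_{2k}$,*
$$\limsup_{\beta\to\infty}\beta^{3-2k}|f_k(\beta)|>0$$
*for all values of $\nu_{2k+2}$ with at most one exception.*

In the rest of this section $\beta>1$ is fixed. Constants may depend on $\beta$, $K$ and the law of $J$.

### 2.2 Continuous breaking of the replica symmetry

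We denote the overlap by $t$. The order parameter $\gamma(t)$ is $\beta$ times its distribution function, so it belongs to the set $\mathcal M$ of right-continuous nondecreasing functions $[0,1]\to[0,\beta]$. Dots denote derivatives in $t$.

For a finite tree $G$ with couplings $\mathbf j=(j_e)$ and fields $x=(x_i)$, let $\Psi$ solve
$$\dot\Psi+\tfrac12\big(\Delta\Psi+\gamma|\nabla\Psi|^2\big)=0,\qquad \Psi(1,x)=\frac1\beta\ln\sum_\sigma e^{\beta\sum_ix_i\sigma_i+\beta\sum_{(ik)}j_{ik}\sigma_i\sigma_k}.\tag{3}$$
Put $\psi_G=\Psi(0,0)$. The associated diffusion is $dX=\gamma\nabla\Psi\,dt+dW$ with $X_0=0$, and we set $L=\partial_t+\frac12\Delta+\gamma\nabla\Psi\cdot\nabla$. Inside expectations, functions are evaluated at $(t,X_t)$. For a single vertex we write $\Phi$ for $\Psi$, and $m=\Phi_x$, $u=\Phi_{xx}>0$.

We use the standard regularity theory of (3) [14, 15]. It rests on the maximum principle and Duhamel's formula, and works in any dimension. Uniformly over measurable $\gamma$ with $|\gamma|\le2\beta$, every derivative of $\Psi$ in $(x,\mathbf j)$ of positive order is bounded. If $\|\cdot\|_{(n)}$ is the $C^n$ norm in $(x,\mathbf j)$, differentiation and Gronwall's inequality give
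$$\|v(t)\|_{(n)}\le C_n\Big(\|v(t')\|_{(n)}+\int_t^{t'}\|Lv\|_{(n)}\Big),\qquad t\le t'.\tag{4}$$
Variations with respect to $\gamma$, of any order, solve linear equations covered by (4). So $\psi_G$, expectations of polynomials in derivatives of $\Psi$, and their $\mathbf j$-derivatives are smooth in $\gamma$ and Lipschitz for its $L^1$ norm.

Define
$$\Gamma=E|\nabla\Psi|^2,\quad U=E|\nabla^2\Psi|^2,\quad A=E|\nabla^3\Psi|^2,\quad B=2E\operatorname{tr}(\nabla^2\Psi)^3 .$$
Itô's formula and the evenness of $\Psi$ give
$$\dot\Gamma=U,\qquad\dot U=A-\gamma B,\qquad\Gamma(0)=A(0)=0.\tag{5}$$

The Parisi formula reads $-f_{SK}=\min_{\mathcal M}\mathcal P_0$, where $\mathcal P_0=\Phi(0,0)-\frac12\int_0^1t\gamma\,dt$. Lopatto [13, Theorems 1.1 and 1.2, inequalities (S1)–(S5)] proved the following facts about the minimizer $\gamma=\gamma_\beta$. We state them in our units.

**(L1)** There is $q\in(0,1)$ such that $\gamma=\beta$ on $[q,1]$. On $[0,q)$ the function $\gamma$ is strictly increasing and smooth up to both ends, with $\gamma(0)=0$ and $\gamma(q^-)<(2-\sqrt2)\beta$. On $[0,q]$ one has $Em^2=t$ and $Eu^2=1$.

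**(L2)** Write the density of $X_t$ as $P=e^{\gamma\Phi-V}$, and put $\zeta=-u_x/2u$ and $\omega=\zeta-\gamma m$. For $t>0$ and $x\ge0$,
$$\omega\ge0,\quad\omega_x\ge0,\quad\omega_{xx}\le\zeta\omega_x,\quad V_{xx}\ge1/t,\quad V_{xxx}\le0 .$$

In Appendix A we deduce three further properties. The last is a rigorous one-sided form of the scaling found by Pankov [16].

**Lemma 1.** *For $\gamma=\gamma_\beta$:*

1. *$\dot\gamma>0$ on $[0,q]$, with one-sided derivatives at the ends;*
2. *$Eu^2<1$ for $t>q$;*
3. *$\gamma(t)\le\frac\pi2(1-t)^{-1/2}$ for all $t<1$.*

### 2.3 The tree functional and its minimum

For $\kappa\in\mathbb R^K$ define
$$D=\sum_{k=1}^K\kappa_k\,\partial_j^{2k+2}\Big|_{j=0},\qquad \mathbb T[O]=\sum_G\frac1{|\mathrm{Aut}\,G|}\Big(\prod_{e\in G}D_e\Big)O_G .\tag{6}$$
The sum runs over unlabelled trees with at most $K$ edges, including the single vertex, and $D_e$ acts on $j_e$. We shall show that the diluted model is governed by
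$$\mathcal P_\kappa(\gamma)=\mathbb T[\psi]-\tfrac12\int_0^1t\gamma\,dt .$$
Write $\Gamma_\kappa=\mathbb T[\Gamma]$, and similarly $U_\kappa,A_\kappa,B_\kappa$. These also satisfy (5). For a variation $\delta\gamma$ put $\ell(t)=\int_t^1\delta\gamma$. Since $L\,\delta\Psi=-\frac12\delta\gamma|\nabla\Psi|^2$,
$$\delta\mathcal P_\kappa=\tfrac12\int_0^1\delta\gamma\,(\Gamma_\kappa-t)\,dt=\tfrac12\int_0^1\ell\,(U_\kappa-1)\,dt.\tag{7}$$

Auffinger and Chen [14] proved that $\mathcal P_0$ is strictly convex. We need a form of this fact that survives the perturbation. It is proved in Appendix B.

**Lemma 2.** *For small $\kappa$ and all $|\gamma|\le2\beta$, one has $\delta^2\mathcal P_\kappa\ge c\int_0^1\ell^2dt$ with $c>0$.*

**Proposition 3.** *For small $\kappa$, the functional $\mathcal P_\kappa$ has a minimizer $\gamma_\kappa\in\mathcal M$ that equals $\beta$ on an interval $[q_\kappa,1]$, with $q_\kappa\to q$ as $\kappa\to0$. On $[0,q_\kappa)$ it is strictly increasing, with derivative bounded uniformly in $\kappa$, and $\Gamma_\kappa(t)=t$ on $[0,q_\kappa]$. The minimum value is a $C^\infty$ function of $\kappa$.*

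*Proof.* We look for $\gamma$ equal to $a(t/\bar q)$ for $t<\bar q$ and to $\beta$ for $t\ge\bar q$, with $a\in C[0,1]$. By (5), the condition $\Gamma_\kappa=t$ on $[0,\bar q]$ is equivalent to the vanishing of
$$\mathcal G(\kappa;\bar q,a)=\big(U_\kappa(0)-1,\ A_\kappa(\bar q\,\cdot)-a\,B_\kappa(\bar q\,\cdot)\big)\in\mathbb R\times C[0,1].$$
On $[\bar q,1]$ the solution of (3) changes only by an additive constant. In the time variable $t/\bar q$, the unknowns therefore enter only through the coefficients $\bar q$ and $\bar qa$, and $\mathcal G$ is smooth by (4).

By Itô's formula, $\dot A$ and $\dot B$ are again polynomial moments, with coefficients affine in $\gamma(t)$. Thus $A_\kappa(\bar q\,\cdot)$ and $B_\kappa(\bar q\,\cdot)$ are smooth maps with values in $C^1[0,1]$. At $\kappa=0$ and the SK solution, the derivative of $\mathcal G$ in $(\bar q,a)$ is then the sum of the invertible map $(\delta q,\delta a)\mapsto(\delta q,-B_0\delta a)$ and a compact map. To invert it, it is enough to show that its kernel is trivial.

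Move a distance $\eta$ along a vector $(\delta q,\delta a)$ of the kernel. Call the resulting order parameter $\gamma^\eta$, and put $\ell^\eta=\int_t^1(\gamma^\eta-\gamma_\beta)=O(\eta)$. Below both $q$ and $q+\eta\,\delta q$, the change of $U_0$ is $o(\eta)$. Between these two points it is $O(\eta)$, and above both of them $\ell^\eta=0$. Lemma 2 and (7) give
$$c\int(\ell^\eta)^2\le\tfrac12\int\ell^\eta\,\big(U_0[\gamma^\eta]-U_0[\gamma_\beta]\big)=o(\eta^2).$$
Hence, for $t<q$,
$$0=\lim_{\eta\to0}\frac{\ell^\eta(t)}\eta=\delta q\Big(\frac tq\,a(t/q)-\beta+\int_{t/q}^1a\Big)+q\int_{t/q}^1\delta a .$$
Letting $t\uparrow q$ gives $\delta q=0$, because $a(1)<\beta$. Then $\delta a=0$ as well.

The implicit function theorem now gives a smooth branch $(q_\kappa,a_\kappa)$. Since $a_\kappa=A_\kappa/B_\kappa$, it vanishes at $0$ and depends continuously on $\kappa$ in $C^1$. By (L1) and Lemma 1(1), it is strictly increasing and stays below $\beta$. So $\gamma_\kappa\in\mathcal M$.

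It remains to check minimality. At $\kappa=0$ and $t=q$ we have $A_0-\beta B_0<0$. By continuity, $U_\kappa$ decreases from $1$ on $[q_\kappa,q+\delta]$ for some fixed $\delta>0$. On $[q+\delta,1]$ we have $U_\kappa<1$ for small $\kappa$, by Lemma 1(2). Thus $\Gamma_\kappa\le t$ on $[q_\kappa,1]$, where every admissible variation has $\delta\gamma\le0$. The first variation (7) is therefore nonnegative, and Lemma 2 shows that $\gamma_\kappa$ is a global minimizer. Its value is smooth in $\kappa$ because the branch is. ∎

### 2.4 Comparison with the Mézard–Parisi formula

**Proposition 4.** *With $\kappa_k=\nu_{2k+2}\,z^{-k}/(2k+2)!$,*
$$-f(z,\beta)=\min_{\mathcal M}\mathcal P_\kappa+O(z^{-K-1}).$$

The proof takes the rest of this section. Its constants never depend on the number of RSB steps or on their parameters.

**The variational formula.** Let $w_\alpha$, $\alpha\in\mathbb N^r$, be the weights of a Ruelle cascade with parameters $0<\xi_0<\dots<\xi_{r-1}<1$. Attach independent uniform variables to the vertices of its tree, root included. A *trial spin* $s$ has weight $(1+\sigma s_\alpha)/2$ in the state $\alpha$, where $s_\alpha\in[-1,1]$ is a fixed function of the variables on the path to $\alpha$. Different spins use independent variables. For a finite system of coupled spins, with partition function $Z_\alpha$ in the state $\alpha$, put
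$$\mathcal F=\beta^{-1}E\ln\sum_\alpha w_\alpha Z_\alpha .$$

Let $c(s)$ be a spin of weight $1$ joined to a Poisson($z$) number of copies of $s$, by independent couplings $J/\sqrt z$. Let $\mathcal E(s,s')$ be the value of $\mathcal F$ for two trial spins joined by one such coupling. The bound of [5] and the opposite bound [6, Theorem 2.1] give, under our assumptions on $J$,
$$-f(z,\beta)=\inf\mathcal B(s),\qquad\mathcal B(s)=\mathcal F(c(s))-\frac z2\,\mathcal E(s,s).\tag{8}$$
The infimum is over all cascades and all trial spins.

The *shape* $\tau$ of $n$ replicas is the array of the depths $\alpha^a\wedge\alpha^b$ of their last common ancestors, for $a\ne b$. The multi-overlaps of $s$ are $Q^s(\tau)=E\prod_as_{\alpha^a}$. For two replicas they form a sequence $0\le t_0\le\dots\le t_r\le1$. This sequence defines $\gamma^s\in\mathcal M$, equal to $0$ below $t_0$, to $\beta\xi_l$ on $[t_l,t_{l+1})$, and to $\beta$ from $t_r$ on. A *Gaussian spin* has weight $\exp[\beta\sigma g_\alpha+\beta^2(1-t_r)/2]$, where $g$ is a centred Gaussian field with $Eg_\alpha g_{\alpha'}=t_{\alpha\wedge\alpha'}$.

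Reweighting a cascade by $Z_\alpha$ gives, after relabelling, a cascade with the same parameters. It only tilts the transition kernels of the variables on which $Z_\alpha$ depends [17]. We use three standard consequences [17, 18].

- **(C1)** The averaged Gibbs probability $p(\tau)$ of a shape does not depend on the system. We write $\langle\cdot\rangle_\tau=E\langle\,\cdot\,\mathbf 1_\tau\rangle/p(\tau)$.
- **(C2)** A subsystem attached to the rest through only one of its spins acts as a single trial spin. Its own $\mathcal F$ contributes additively. In particular $c(s)$ defines a trial spin.
- **(C3)** For a tree $G$ of Gaussian spins, $\mathcal F=\psi_G(\gamma^s)$. Under $\langle\cdot\rangle_\tau$ the fields of the replicas are copies of $X_{t_r}$, whose paths coincide up to the times $t_{\alpha^a\wedge\alpha^b}$ and then evolve independently.

**Expansion of one cavity step.** Let $\mathbf Q$ collect the values $Q(\tau)$ for even $n\le2K+2$. We use two norms,
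$$\|\mathbf Q\|_\infty=\max_\tau|Q(\tau)|,\qquad\|\mathbf Q\|_1=\sum_n\sum_\tau p(\tau)|Q(\tau)| .$$
Let $O$ be either $\mathcal F$ or $\langle\sigma_o^1\cdots\sigma_o^n\rangle_\tau$, where $o$ is the central spin. A derivative of $O$ in the couplings is a finite combination of averages of spin products. By (C1) it is bounded by a constant that depends only on its order, $n$ and $\beta$.

For $\theta\in[0,1]$, give the central spin Poisson($\theta z$) neighbours of type $s$ and the weight
$$\exp\big[\beta\sqrt{1-\theta}\,\sigma g_\alpha+\beta^2(1-\theta)(1-t_r)/2\big].$$
Let $O(j)$ be the observable with one more neighbour, coupled with strength $j$. Differentiating the Poisson law and integrating by parts in $g$, we get
$$\partial_\theta O=\hat DO:=z\big[E\,O(J/\sqrt z)-O(0)\big]-\tfrac12O''(0).$$
The last term has this form because, between distinct replicas, $g$ and the added spin have the same covariance.

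By Taylor's formula, $\hat D=O(1/z)$ and $\hat D-D=O(z^{-K-1})$ on functions with bounded derivatives. Iterating the identity above gives
$$O|_{\theta=1}=\sum_{i=0}^K\frac1{i!}\,D_1\cdots D_i\,O|_{\theta=0}+O(z^{-K-1}),\tag{9}$$
where the $i$-th term has $i$ added neighbours. In the same way, if $\mathcal F(j)$ refers to two copies of $s$ with coupling $j$,
$$\frac z2\,\mathcal E(s,s)=\frac12\int_0^1t\gamma^s\,dt+\frac12D\mathcal F+O(z^{-K-1}).\tag{10}$$
Here we used $\mathcal F''(0)=\beta\big(1-\sum_lp(l)t_l^2\big)=2\int t\gamma^s\,dt$.

The operator $D$ evaluates even derivatives at zero coupling, where a trial spin decouples. In each term of the replica expansion, each trial spin therefore contributes either $1$ or one entry of $\mathbf Q^s$. With the cascade and the $t_l$ fixed, (9) and (10) become
$$\mathbf Q^{c(s)}=\mathcal C(\mathbf Q^s)+O(z^{-K-1}),\qquad\mathcal B(s)=\mathcal W(\mathbf Q^s)-\tfrac12\int t\gamma^s\,dt+O(z^{-K-1}).$$
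The maps $\mathcal C$ and $\mathcal W$ are polynomial. By (C1), on the ball $\|\mathbf Q\|_\infty\le2$ they have Lipschitz constant $C/z$ in both norms.

Now define, with Gaussian spins on the trees,
$$Q^*(\tau)=\mathbb T\Big[\sum_{o\in G}\langle\sigma_o^1\cdots\sigma_o^n\rangle_\tau\Big].$$
This is a sum over rooted trees, each divided by the order of its symmetry group. Each term of (9) and (10) is affine in the multi-overlaps of each trial spin. By (C2), inserting there the multi-overlaps of the root of a tree amounts to grafting that tree in place of the spin. The additive constant in (C2) is removed by the $D$ on the connecting edge.

When we insert $\mathbf Q^*$, Eq. (9) thus generates all trees with a marked vertex, and Eq. (10) all trees with a marked edge. The factors $1/i!$ and $1/2$ complete their symmetry factors. Trees with more than $K$ edges contribute $O(z^{-K-1})$. Since a tree has one more vertex than it has edges,
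$$\mathcal C(\mathbf Q^*)=\mathbf Q^*+O(z^{-K-1}),\qquad\mathcal W(\mathbf Q^*)=\mathbb T[\psi]+O(z^{-K-1}).$$
We conclude that every trial spin with pair overlaps $t_l$ satisfies, in both norms,
$$\|\mathbf Q^{c(s)}-\mathbf Q^*\|+|\mathcal B(s)-\mathcal P_\kappa(\gamma^s)|\le\frac Cz\|\mathbf Q^s-\mathbf Q^*\|+\frac C{z^{K+1}}.\tag{11}$$

**Lower bound on $-f$.** Fix a large $z$. Take $s$ with $\mathcal B(s)\le-f+\delta$, and put $c=c(s)$. Let $s_\eta$ be of type $c$ with probability $\eta$ and of type $s$ otherwise, the choice being made at the root. By (C2) and the series of the logarithm,
$$\begin{aligned}\partial_\eta\mathcal B(s_\eta)|_{\eta=0}&=z\big[\mathcal E(c,c)-2\mathcal E(c,s)+\mathcal E(s,s)\big]\\&=-\frac z\beta\sum_{n\ \mathrm{even}}\frac{E\tanh^n(\beta J/\sqrt z)}n\sum_\tau p(\tau)\big(Q^c(\tau)-Q^s(\tau)\big)^2 .\end{aligned}$$
An added neighbour changes $\mathcal F$ by at most $|J|/\sqrt z$, so the second derivative in $\eta$ is bounded in terms of $z$ alone. Since $\mathcal B(s_\eta)\ge-f$ for all $\eta\in[0,1]$, the first derivative tends to zero with $\delta$. Hence $\|\mathbf Q^c-\mathbf Q^s\|_1\to0$.

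For small $\delta$, Eq. (11) then gives $\|\mathbf Q^s-\mathbf Q^*\|_1=O(z^{-K-1})$, and in turn $\mathcal B(s)=\mathcal P_\kappa(\gamma^s)+O(z^{-K-1})$. Therefore $-f\ge\min\mathcal P_\kappa-Cz^{-K-1}$.

**Upper bound on $-f$.** Take $r\ge z^{K+1}$, $t_l=lq_\kappa/r$ and $\beta\xi_l=\gamma_\kappa((t_l+t_{l+1})/2)$. The resulting step function is within $O(1/r)$ of $\gamma_\kappa$. By (C3) and Proposition 3, the pair entries of $\mathbf Q^*$ equal $t_l+O(1/r)$.

We want to iterate (11), but a cavity step changes the pair overlaps. We restore them by a random change of levels. Call a trial spin symmetric if, given its root variable, its law is invariant under spin reversal.

*Claim.* Let $c$ be symmetric, with $\|\mathbf Q^c-\mathbf Q^*\|_\infty\le\delta$ and $\delta\ge1/r$. Then there is a symmetric $s$ with pair overlaps exactly $t_l$ and $\|\mathbf Q^s-\mathbf Q^*\|_\infty\le C\delta$.

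To prove it, let $M_0=0,M_1,\dots,M_r$ be the martingale of conditional means of $c_\alpha$ along a path. Add a last step $M_{r+1}=\pm1$ with conditional mean $M_r$. The numbers $EM_i^2$ increase from $0$ to $1$, and equal $t_i+O(\delta)$ for $i\le r$. Let $i_l\in[0,r+1]$ be the first point where their linear interpolation equals $t_l$.

Draw $\vartheta$ uniformly in $[0,1)$ at the root, and put $\lambda(l)=\lfloor i_l+\vartheta\rfloor$. Define $s$ by drawing at level $l$ the variables of the old levels $\lambda(l-1)<i\le\lambda(l)$, and setting $s_\alpha=M_{\lambda(r)}$. This spin is symmetric, and its pair overlaps are $EM_{\lambda(l)}^2=t_l$.

Since $q_\kappa$ stays away from $1$, the event $\lambda(r)=r+1$ has probability $O(\delta)$. Outside this event $|t_{\lambda(l)}-t_l|\le C\delta$ for all $l$, and the multi-overlap of $s$ given $\vartheta$ is
$$Q^c(\lambda\circ\tau)=Q^*(\lambda\circ\tau)+O(\delta).$$
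By (C3), each term of $Q^*$ is built from $\partial_{x_o}\Psi$ by a bounded number of products and of transition operators of $X$. By (4) these operators are Lipschitz in their two times, also after differentiation in $\mathbf j$. So $Q^*(\lambda\circ\tau)=Q^*(\tau)+O(\delta)$, and the claim follows.

Start from a single Gaussian spin, which is symmetric because $t_0=0$ and has $\delta=O(1/z)$. Alternate the claim with the step $s\mapsto c(s)$, which preserves symmetry. By (11), each round gains a factor $C/z$. After $K$ rounds we have a trial spin with pair overlaps $t_l$ and $\|\mathbf Q^s-\mathbf Q^*\|_\infty=O(z^{-K-1})$. Then (8) and (11) give $-f\le\min\mathcal P_\kappa+Cz^{-K-1}$. This proves Proposition 4. ∎

**Proof of (A).** Let $F(j)$ be $\psi_G(\gamma_\beta)$ for the tree with one edge. The smooth function $\min\mathcal P_\kappa$ lies below $\mathcal P_\kappa(\gamma_\beta)$ and touches it at $\kappa=0$. Its derivative in $\kappa_k$ at the origin is therefore $\frac12F^{(2k+2)}(0)$. Inserting its Taylor expansion in Proposition 4 gives (1) and (2), with
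$$b_k(\beta)=\frac{(-1)^kF^{(2k+2)}(0)}{2\,(2k+2)!}.\tag{12}$$

## 3 Behaviour of the corrections at large $\beta$

From now on constants do not depend on $\beta$. Approximating $\gamma_\beta$ by step functions and using (C3), we can write the fourth derivatives as thermal cumulants:
$$48\,b_1=2\beta^3\,\overline{1-4Q_{12}^2+3Q_{1234}^2},\qquad\Phi_{xxxx}(0,0)=-2\beta^3\,\overline{1-4Q_{12}+3Q_{1234}}.\tag{13}$$
Here $Q_{12}$ and $Q_{1234}$ are the SK overlaps of two and four replicas, and the bar is the average over shapes. The first formula identifies $b_1$ with the coefficient studied in [9–11].

As in [11], we label the branching points by $y\in[0,\beta)$. Put
$$t(y)=\inf\{t:\gamma(t)>y\},\qquad\varepsilon(y)=1-t(y),\qquad M_y=m(t(y),X_{t(y)}).$$
By (L1) and Lemma 1(3),
$$E(1-M_y^2)=\varepsilon(y)\le\bar\varepsilon(y):=\min\{1,\pi^2/4y^2\}.\tag{14}$$
A subscript $i$ on $M$ or $\varepsilon$ now refers to $y_i$, and $E_3$ is the expectation given the path up to time $t(y_3)$. Multiple integrals run over $0<y_3<y_2<y_1<\beta$, or over $0<y_2<y_1<\beta$.

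Four replicas can form five kinds of tree, whose weights are known [11, 17]:
$$6\beta^3\,\overline{\Xi(Q_{1234})}=\iiint\big[6\,\Xi(q_1)+12\,\Xi(q_2)\big]+\int2y_1^2\,\Xi(q_3)+\iint\big[4y_1\Xi(q_4)+6y_2\Xi(q_5)\big]\tag{15}$$
for any continuous $\Xi$. Their overlaps, given by (C3), are as follows.

| $i$ | $q_i$ | $1-q_i$ | $d_i$ |
|---|---|---|---|
| 1 | $E[E_3M_2^2\;E_3M_1^2]$ | $\varepsilon_2+d_1$ | $E[E_3M_2^2\;E_3(1-M_1^2)]$ |
| 2 | $E[M_3M_2M_1^2]$ | $\varepsilon_3+d_2$ | $E[M_3M_2(1-M_1^2)]$ |
| 3 | $E[M_1^4]$ | $\varepsilon_1+d_3$ | $E[M_1^2(1-M_1^2)]$ |
| 4 | $E[M_2M_1^3]$ | $\varepsilon_2+d_4$ | $E[M_2M_1(1-M_1^2)]$ |
| 5 | $E[M_2^2M_1^2]$ | $\varepsilon_2+d_5$ | $E[M_2^2(1-M_1^2)]$ |

In every case $|d_i|\le\varepsilon_1$.

### 3.1 Power divergences

The terms of order $\beta$ left in [11] come from the part of (13) that is linear in $1-Q$. This part can be summed exactly. The identity
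$$1-4a^2+3b^2=2(1-4a+3b)+3(1-b)^2-4(1-a)^2$$
and (13) give
$$48\,b_1=-2\Phi_{xxxx}(0,0)+6\beta^3\,\overline{(1-Q_{1234})^2}-8\beta^2\int\varepsilon^2dy.\tag{16}$$
The linear part has become a derivative of $\Phi$ at $t=0$, where the Parisi equation is smooth even at zero temperature.

For the rest we use the subtraction introduced in [11]. In (15), with $\Xi(q)=(1-q)^2$, subtract $\varepsilon_2^2,\varepsilon_3^2,\varepsilon_2^2,\varepsilon_2^2$ from the trees $1,2,4,5$ respectively. The total weight of the subtracted $\varepsilon(y)^2$ is
$$6y(\beta-y)+6(\beta-y)^2+2(\beta^2-y^2)+6y(\beta-y)=8(\beta^2-y^2).$$
Its $\beta^2$ part cancels the last term of (16). Since $f_1=\nu_4b_1$, we obtain the exact formula
$$\begin{aligned}\frac{48f_1}{\nu_4}={}&-2\Phi_{xxxx}(0,0)+\iiint\big(6d_1^2+12\varepsilon_2d_1+12d_2^2\big)\\&+\iint\big(4y_1d_4^2+6y_2d_5^2+12y_2\varepsilon_2d_5\big)\\&+\int y^2\big[2(\varepsilon+d_3)^2-8\varepsilon^2\big]dy+8\int\varepsilon\,h\,dy .\end{aligned}\tag{17}$$
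The function $h$ collects the cross terms of the trees 2 and 4:
$$h(y)=\int_y^\beta y_1\,d_4(y_1,y)\,dy_1+3\int_y^\beta dy_2\int_{y_2}^\beta dy_1\,d_2(y_1,y_2,y).$$
All integrands of (17) except the last have integrable majorants independent of $\beta$. This follows from $|d_i|\le\bar\varepsilon_1\le\bar\varepsilon_2$ and
$$\int_0^\infty y^2\bar\varepsilon^2dy<\infty,\qquad\int_0^\infty y_2\bar\varepsilon_2\int_{y_2}^\infty\bar\varepsilon_1\,dy_1\,dy_2<\infty .$$

### 3.2 The logarithmic divergence

For $h$, the bound (14) gives only $O(\ln\beta)$. We show that in fact
$$h(y)=E\big[-mu_x-3y\,m^2u+y^2m^2(1-m^2)\big]\Big|_{t=t(y)},\qquad0\le h\le1.\tag{18}$$

Consider
$$N_2=u-y(1-m^2),\qquad N_3=-u_x-3y\,mu+y^2m(1-m^2).$$
From $Lm=0$, $Lu=-\gamma u^2$ and $Lu_x=-3\gamma uu_x$ we find $LN_2=LN_3=0$ when $\gamma=y$. Moreover $\gamma(t(y))=y$ wherever $t(y)$ increases. As processes in $y$, the two quantities therefore have the drifts
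$$\partial_yN_2=-(1-m^2),\qquad\partial_yN_3=-y\,m(1-m^2)-3mN_2 .$$
Both vanish at $y=\beta$, where $m=\tanh\beta x$. With $E_y$ the expectation given the path up to $t(y)$, it follows that
$$N_2=E_y\int_y^\beta(1-M^2)\,dy'\ge0,\qquad N_3=E_y\int_y^\beta M\big[y'(1-M^2)+3N_2\big]dy'.$$
Thus $h=E[mN_3]$, which is the formula in (18).

The last integrand is an odd function of $X$ with the sign of $X$. By symmetry, a path contributes nothing on average once it has hit zero. So $N_3$ has the sign of $x$, and $h\ge0$.

For the upper bound, integrate by parts against $P=e^{\gamma\Phi-V}$. For $0<t<q$, (L1) and (L2) give
$$E[-mu_x]=Eu^2+E\big[mu(\gamma m-V_x)\big]\le1+\gamma\,E[m^2u].$$
By continuity this also holds at $t=q$ with $\gamma(q^-)$. Since $\gamma(t(y)^-)\le y$,
$$h\le1-y\,E[m^2u]-y\,E[m^2N_2]\le1 .$$
The last integrand of (17) is therefore at most $8\bar\varepsilon$, which is integrable.

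### 3.3 Divergences at higher orders

We now write $b_k$ as an average of squares. Take first a step function $\gamma$, and two Gaussian spins with fields $g,g'$ and coupling $j$. Then
$$F(j)=\text{const}+\beta^{-1}E\ln\big(e^{\beta j}W_++e^{-\beta j}W_-\big),\qquad W_\pm=\sum_\alpha w_\alpha\cosh\beta(g_\alpha\pm g'_\alpha)\ge1.$$
Given the weights, $W_+$ and $W_-$ are independent and have the same law, because this is true of $g+g'$ and $g-g'$.

The Gumbel density $\chi(x)=\exp(-x-e^{-x})$ satisfies
$$\int\chi(x-a)\chi(x-b)\,dx=\tfrac14\operatorname{sech}^2\tfrac{a-b}2 .$$
Introduce the random probability density $\phi(x)=E[\chi(x-\ln W_+)\,|\,w]$. Then
$$F''(j)=\beta E\operatorname{sech}^2\Big(\beta j+\tfrac12\ln\frac{W_+}{W_-}\Big)=4\beta\,E\int\phi(x-2\beta j)\phi(x)\,dx,$$
and so, for $k\ge0$,
$$(-1)^kF^{(2k+2)}(0)=4\beta(2\beta)^{2k}\,E\int(\phi^{(k)})^2dx.\tag{19}$$

Since $\int e^{-2x}\chi^{(k)}dx=2^{k+1}$, there is $\Lambda_k$ such that for all $a\ge0$
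$$\int_{-\Lambda_k}^\infty e^{-2x}\chi^{(k)}(x-a)\,dx=e^{-2a}\int_{-\Lambda_k-a}^\infty e^{-2x}\chi^{(k)}(x)\,dx\ge e^{-2a}.$$
Put $a=\ln W_+$, average at fixed weights, and use the Cauchy–Schwarz inequality. With $Z=(W_++W_-)/2$, we obtain
$$E\int(\phi^{(k)})^2dx\ge c_k'\,E(W_+W_-)^{-2}\ge c_k'\,EZ^{-4}.$$

The Gibbs weights at $j=0$ are $\tilde w_\alpha=w_\alpha\cosh\beta g_\alpha\cosh\beta g'_\alpha/Z$. Hence
$$Z^{-1}=\sum_\alpha\tilde w_\alpha\operatorname{sech}\beta g_\alpha\,\operatorname{sech}\beta g'_\alpha .$$
In the fourth power keep only the shape with all replicas in the same state. Its probability is $(1-\xi)(2-\xi)(3-\xi)/6\ge(1-\xi)/3$, where $\xi=\xi_{r-1}$. By (C3),
$$EZ^{-4}\ge\tfrac13(1-\xi)\big(E\operatorname{sech}^4\beta X_{t_r}\big)^2 .$$

Now let the step functions tend to $\gamma_\beta$, with $t_r=q$ and $\beta\xi\le\gamma_\beta(q^-)$. By (L1), $1-\xi>\sqrt2-1$, and in the limit $E\operatorname{sech}^4\beta X_q=Eu^2/\beta^2=\beta^{-2}$. Equations (12) and (19) give
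$$b_k(\beta)\ge c_k\beta^{2k-3}.$$
By (2), two laws that share $\nu_4,\dots,\nu_{2k}$ but differ in $\nu_{2k+2}$ cannot both have $f_k=o(\beta^{2k-3})$. This proves (C).

## 4 The value of $f_1$ at $T=0$ and conclusions

The zero-temperature Parisi functional is $\mathcal P_0$ with terminal condition $|x|$, defined on nonnegative, nondecreasing, integrable $\gamma$. Its minimum is $e_0$, and it has a unique minimizer $\gamma_\infty$ [19].

By Lemma 1(3) and Helly's theorem, the family $\gamma_\beta$ is relatively compact in $L^1$. The solution $\Phi$ is Lipschitz in the terminal condition for the uniform norm, and in $\gamma$ for the $L^1$ norm. Since $-f_{SK}\to e_0$, every limit point is a minimizer. Thus $\gamma_\beta\to\gamma_\infty$, and $\Phi$ converges uniformly.

Away from $t=1$ the drift $\gamma m$ is bounded uniformly in $\beta$. Parabolic smoothing then bounds all $x$-derivatives of $\Phi$ on $t\le1-\delta$, uniformly in $\beta$. So these derivatives converge, and so does the diffusion $X$ on $[0,1-\delta]$.

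The quantiles $t(y)$ converge for almost every $y$. Where the limit of $t(y_1)$ is less than $1$, the integrands of (17) converge to the same expressions computed with $\gamma_\infty$, with $h$ given by (18). Where the limit is $1$ they tend to zero, and we define them to be zero. Sections 3.1 and 3.2 supply integrable majorants. By dominated convergence, $f_1(\infty)$ exists and is given by (17), with all upper limits equal to $\infty$.

For the lower bound we use the sharp inequality of Sz.-Nagy [20]: every probability density satisfies $\int\phi'^2\ge\frac{16\pi^2}{27}\big(\int\phi^2\big)^3$. Together with (19) and Jensen's inequality it gives
$$-F^{(4)}(0)\ge\frac{4\pi^2}{27}F''(0)^3 .$$
Here $F''(0)=\beta\big(1-\overline{Q_{12}^2}\big)$ is twice the absolute value of the SK internal energy, so it tends to $2e_0$. Therefore
$$f_1(\infty)\ge\frac{2\pi^2}{81}e_0^3\,\nu_4\simeq0.108\,\nu_4 .$$
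This completes the proof of (B). For binary couplings the bound is consistent with the estimates $0.13\pm0.01$ of [11] and $0.17$ of [21].

The cancellation observed numerically in [11] is thus exact, and the $1/z$ expansion exists to all orders throughout the glassy phase at $T>0$. In general, however, it cannot be taken to $T=0$ term by term. For Gaussian couplings $\nu_4=3$ and $\nu_6=15$, so that
$$9f_2^{\rm binary}(\beta)-f_2^{\rm Gauss}(\beta)=6\,b_2(\beta)\ge6c_2\,\beta .$$
The second coefficient is therefore unbounded in at least one of the two standard models.

Our argument does not locate the possible exceptional value in (C), and we have not studied the exchange of the limits $z\to\infty$ and $T\to0$. Terms of size $\beta^{2k-3}z^{-k}$ all become of order $z^{-3/2}$ when $\beta\sim\sqrt z$. This suggests, without proving it, that the ground state energy contains a term of that order.

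## Appendix A. Proof of Lemma 1

**Part 3.** Let $0<t\le q$. By (L2), $(u+\gamma m^2)_x=-2u\omega\le0$ for $x\ge0$. Letting $x\to\infty$ gives $u\ge\gamma(1-m^2)$. Hence, for $x\ge0$,
$$\partial_x\ln\big(P\sqrt{1-m^2}\big)=\gamma m-V_x-\frac{mu}{1-m^2}\le0 .$$
Put $m=\sin\theta$, so that $u\,dx=\cos\theta\,d\theta$. Both $P\cos\theta$ and $\cos\theta$ decrease on $[0,\pi/2]$. Chebyshev's integral inequality gives $E[u\sqrt{1-m^2}]\ge\frac2\pi Eu$. By (L1) and the Cauchy–Schwarz inequality,
$$\gamma(t)(1-t)\le Eu\le\tfrac\pi2E\big[u\sqrt{1-m^2}\big]\le\tfrac\pi2\sqrt{1-t}.$$
The bound extends to $t>q$ because $\gamma$ is constant there.

**Part 2.** For $t\ge q$,
$$Eu^2=2\beta^2e^{\beta^2(1-t)/2}\int\operatorname{sech}^3(\beta x)\,e^{-V}dx,$$
and $e^{-V}$ solves the heat equation. The time derivative of the integral is $-\frac12\int(\operatorname{sech}^3\beta x)_x(e^{-V})_x\,dx$. This is nonpositive, since both functions decrease in $|x|$. So $Eu^2$ decreases strictly from $1$.

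**Part 1.** We adapt the computation by which Lopatto [13] excludes gaps in the support, keeping the term in $\dot\gamma$. Let $0<t<q$ and $x\ge0$, and put
$$\rho=u^2P,\qquad\varphi=2\zeta^2-\gamma u,\qquad\Theta=\zeta\omega_x-\omega_{xx}\ge0,\qquad S(x)=\int_x^\infty\rho\varphi .$$
Differentiating $Eu^2=1$ gives $S(0)=0$. By (L2), $\varphi$ is strictly increasing, so $S>0$ for $x>0$.

The integrations by parts below have no boundary terms at infinity. Indeed $|\partial_x^nu|\le C_nu$ by the comparison principle, and $V-x^2/2t$ has bounded derivatives by the Brownian bridge representation of $P$.

Let $\mathcal D=\partial_t-\omega\partial_x$. The Parisi and Fokker–Planck equations give
$$\mathcal Du=u\omega_x,\qquad\mathcal D\zeta=\zeta\omega_x-\tfrac12\omega_{xx},\qquad\mathcal D\varphi=\omega_x\varphi+2\zeta\Theta-\dot\gamma u,$$
$$Y:=\mathcal D\ln\rho=2\omega_x+\tfrac12(V_x^2-V_{xx})+\omega V_x-\tfrac12\gamma u-\tfrac12\gamma^2m^2-\gamma m\omega .$$
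By (L2),
$$Y_x+2\Theta=(\zeta+\omega)\omega_x+(\omega V_x)_x+V_xV_{xx}-\tfrac12V_{xxx}\ge x .$$
We differentiate $S(0)=0$ in time, using $\frac d{dt}\int_0^\infty g=\int_0^\infty(\mathcal Dg-\omega_xg)$. This gives
$$\dot\gamma\int_0^\infty\rho u=\int_0^\infty\rho\,(2\zeta\Theta+\varphi Y)=\int_0^\infty\big[2(\rho\zeta-S)\Theta+S\,(Y_x+2\Theta)\big].$$

The function $\rho\zeta-S$ vanishes at $0$ and at $\infty$. Its derivative is $\rho\,[\omega_x-\zeta\omega-\zeta^2-\zeta V_x]$, and the bracket is nonincreasing by (L2). So $\rho\zeta-S\ge0$, and
$$\dot\gamma\int_0^\infty\rho u\,dx\ge\int_0^\infty xS\,dx>0 .$$
This inequality passes to the limit $t\uparrow q$, where $\varphi$ is still strictly increasing.

At $t=0$ we have $u(0,0)=1$, and the relation $\gamma=A/B$ gives $\dot\gamma(0)=\frac12u_{xx}(0,0)^2=2\zeta_x(0,0)^2$. By continuity, (L2) gives $\zeta_x\ge0$ and $\zeta_{xx}\le\zeta\zeta_x$ at $t=0$. If $\zeta_x(0,0)$ vanished, Gronwall's inequality would give $\zeta\equiv0$. Then $u(0,\cdot)$ would be constant, contradicting $\int u\,dx=2$. ∎

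## Appendix B. Proof of Lemma 2

For a tree $G$, let $v=\delta\Psi$ and $v_2=\delta^2\Psi$. They vanish at $t=1$ and satisfy
$$Lv=-\tfrac12\delta\gamma|\nabla\Psi|^2,\qquad Lv_2=-2\delta\gamma\,\nabla\Psi\cdot\nabla v-\gamma|\nabla v|^2 .$$
Write $v=\frac12\ell|\nabla\Psi|^2+\tilde v$. Then $L\tilde v=-\frac12\ell|\nabla^2\Psi|^2$, and (4) gives
$$\|\tilde v(t)\|_{(n)}\le C_n\int_t^1|\ell| .\tag{20}$$

**Upper bound for every tree.** Put $a_1=E[\nabla\Psi\cdot\nabla|\nabla\Psi|^2]$ and $a_2=E[\nabla\Psi\cdot\nabla\tilde v]$. Both vanish at $t=0$. Since $\delta\gamma=-\dot\ell$ and $\ell(1)=0$, integration by parts gives
$$\delta^2\psi_G=\int_0^1\big(\tfrac12\ell^2\dot a_1+2\ell\dot a_2+\gamma E|\nabla v|^2\big)dt .$$
By Itô's formula and (20), $\dot a_1$ is bounded, while $\dot a_2$ and $\nabla v$ are $O(|\ell(t)|+\int|\ell|)$. By (4) the same bounds hold after differentiation in $\mathbf j$. Hence
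$$|\delta^2\mathcal P_\kappa-\delta^2\mathcal P_0|\le C|\kappa|\int_0^1\ell^2dt.\tag{21}$$

**Lower bound for one spin.** The next identity is suggested by passing from the field to the magnetization through a Legendre transform, as in [15]. We have $Lv_x=-\gamma uv_x-\delta\gamma\,mu$ and $Lu=-\gamma u^2$. The comparison principle gives $|v_x|\le u\int|\delta\gamma|$, so $v_2-v_x^2/u$ is bounded. A direct computation shows that
$$L\big(v_2-v_x^2/u\big)=-u\,\big((v_x/u)_x\big)^2 .$$
Since $v_x(0,0)=0$ and $v_x/u=\ell m+\tilde v_x/u$,
$$\delta^2\mathcal P_0=\int_0^1E\Big[u\,\big(\ell u+(\tilde v_x/u)_x\big)^2\Big]dt .$$

The drift is bounded, so the probability that $|X_t|\le1$ is bounded below. By the Feynman–Kac formula, $u$ is bounded below on $|x|\le1$. Restricting the expectation to this region and using (20), we get
$$\delta^2\mathcal P_0\ge c\int_0^1\hat\ell^{\,2}dt,\qquad\hat\ell(t)=\Big(|\ell(t)|-C\int_t^1|\ell|\Big)_+ .$$
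Finally $|\ell(t)|\le\hat\ell(t)+C\int_t^1|\ell|$, so Gronwall's inequality gives $\int\ell^2\le C'\int\hat\ell^{\,2}$. Together with (21), this proves the lemma. ∎
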